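\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{classical}{Classical result}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate,1]{label=\arabic*),leftmargin=*,itemsep=3pt}

\title{Solvable groups with a prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
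\maketitle

\begin{abstract}
Shi asked which divisor-closed sets of integers are sets of element orders of finite groups. We show that, up to the choice of primes, all obstructions are confined to small exponents. Every nonempty finite antichain in \(\{n-1,n,n+1,\ldots\}^n\) is the set of exponent vectors of the divisibility-maximal element orders of a finite solvable group. Thus every finite divisor-closed set involving \(n\) primes becomes a spectrum once the primes are renamed and its maximal members are multiplied by \((p_1\cdots p_n)^{n-1}\), a factor whose exponent does not depend on the set. A version for prescribed primes is also proved. It follows that a spectrum with \(n\) primes can force Fitting height \(n\) on all its critical groups, and that Keller's linear bound for solvable groups fails when primes are counted with multiplicity. The construction alternates induced modules with covers of abelian \(p\)-groups obtained from truncated tensor algebras.
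\end{abstract}

\tableofcontents

\section{Introduction}

Let \(\omega(G)\) be the \emph{spectrum} of a finite group \(G\), that is, the set of orders of its elements. It is closed under taking divisors, so it is determined by the set \(\mu(G)\) of its members that are maximal under divisibility. We consider the inverse problem recorded by Shi \cite[Problem~2.2]{Shi}: which divisor-closed sets are spectra of finite groups? In the terminology of Mazurov and Shi \cite{MazurovShi}, this asks for which sets \(\omega\) an \(\omega\)-critical group exists.

If \(p_1,\ldots,p_n\) are the primes involved, the exponent vectors of the members of \(\mu(G)\) form an antichain in \(\N^n\) for the coordinatewise order; here \(\N=\{0,1,2,\ldots\}\). Our main result says that every antichain at distance at least \(n-1\) from the coordinate hyperplanes arises in this way.

\begin{theorem}\label{thm:main}
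Let \(\A\) be a nonempty finite antichain in \(\N^n\), and suppose that every coordinate of every vector in \(\A\) is at least \(n-1\). Then there are distinct odd primes \(p_1,\ldots,p_n\) and a finite solvable group \(G\) such that
\[
 \mu(G)=\{p_1^{a_1}\cdots p_n^{a_n}:(a_1,\ldots,a_n)\in\A\}.
\]
Each \(p_j\) may be any prime exceeding a bound that depends only on \(\A\) and \(p_1,\ldots,p_{j-1}\).

If the coordinatewise maximum of \(\A\) is already the maximum of \(k\) of its vectors, then the existence assertion holds with \(k-1\) in place of \(n-1\), and \(G\) can be chosen of Fitting height at most \(k\).
\end{theorem}

Some lower bound on the coordinates is necessary: by Higman's theorem \cite[Theorem~1]{Higman}, no solvable group has \(\mu(G)=\{p^a,q^a,r^a\}\) with \(a\ge1\). In contrast, our construction gives, for every \(a\ge1\) and suitable primes, a solvable group with
\[
 \mu(G)=\{p^{a+2}q,\quad p^2q^{a+1},\quad p^2qr^a\}.
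\]

Theorem~\ref{thm:main} is deduced from a statement about arbitrary primes. We write \((m)_\sigma\) for the \(\sigma\)-part of an integer \(m\), where \(\sigma\) is a prime or a set of primes.

\begin{theorem}\label{thm:general}
Let \(m_1,\ldots,m_s\) be positive integers with least common multiple \(N\). Let \(\pi_1,\ldots,\pi_k\) be disjoint finite sets of primes whose union contains all prime divisors of \(N\), and suppose that each \((N)_{\pi_j}\) divides some \(m_i\). For \(j=1,\ldots,k-1\) in turn, choose positive integers \(c_p\), \(p\in\pi_j\), such that
\[
 p^{c_p}\ge d_j .
\]
Here \(d_1=s\), and the number \(d_j\), defined in \eqref{eq:d}, depends only on \(s\), \(k\), the sets \(\pi_1,\ldots,\pi_{j-1}\), and the numbers \(c_p,(m_1)_p,\ldots,(m_s)_p\) for \(p\) in those sets. Put
\[
 M=\prod_{j=1}^{k-1}\ \prod_{p\in\pi_j}p^{\,c_p+k-j-1}.
\]
Then the set of all divisors of \(Mm_1,\ldots,Mm_s\) is the spectrum of a finite solvable group of Fitting height at most \(k\).
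\end{theorem}

The point is that the exponent of \(p\) in \(M\) does not depend on the exponents of \(p\) in the \(m_i\). In Section~\ref{sec:proof} we derive four consequences. For any prescribed primes, every antichain is realized after rescaling the axes and making an arbitrarily small relative shift. There are spectra with \(n\) primes all of whose critical groups have Fitting height at least \(n\). The number of prime factors of the exponent of a solvable group, counted with multiplicity, is not linearly bounded by the corresponding number for element orders. Finally, on the logarithmic scale, there are asymptotically as many realizable antichains in a large box as there are antichains.

Most work on spectra starts from a given group. The recognition problem for simple groups was completed in \cite{GSV}. Lytkina and Mazurov found the nonsolvable critical groups with the spectrum of \(S_{10}\) \cite{LM1} and proved that no solvable group has this spectrum \cite{LM2}; those two papers prompted the present one. The general results known to us on which sets occur for solvable groups concern only the primes that divide element orders. They include the necessary conditions of Higman \cite{Higman}, Keller \cite{Keller}, and Wang, Vasil'ev, Grechkoseeva and Zhurtov \cite{WVGZ}. The closest predecessor of Theorem~\ref{thm:main} is the theorem of Gruber, Keller, Lewis, Naughton and Strasser \cite{GKLNS}, which describes the prime graphs of solvable groups and likewise allows the primes to be chosen. Solvable groups with particular spectra involving a square were constructed by Zavarnitsine \cite{Zavarnitsine} and by Grechkoseeva and Vasil'ev \cite[Theorem~4]{GV}. The latter construction, like ours, uses a \(p\)-group whose power map is given by an explicit polynomial.

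The group in Theorem~\ref{thm:general} is built in \(k\) nilpotent layers, one for each \(\pi_j\). Apart from a kernel of small exponent, each layer is a direct sum of modules labeled by \(1,\ldots,s\). We arrange that an element with a given label acts without fixed points on all later summands with a different label. Two difficulties arise. A noncyclic abelian \(p\)-group cannot act with all its nonidentity elements fixed-point-free. Also, an element that acts nontrivially on one layer usually has fixed points on the next.

Both difficulties are removed by passing to a cover in which a chain of central-like powers of each element records its label. Every later layer reads the label from a deeper power, which accounts for the number \(k-1\). The idea of making all elements outside a normal subgroup act without fixed points comes from the theory of Frobenius--Wielandt complements; Scoppola \cite{Scoppola} showed that every finite \(p\)-group is such a complement. Here we also need the chain of powers, and a kernel whose exponent is independent of the exponent of the group being covered.

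These results do not settle Shi's problem in full. They say nothing about most antichains with small coordinates, and the primes supplied by Theorem~\ref{thm:main} grow very rapidly. We do not know whether \(n-1\) can be replaced by an absolute constant, or whether the primes can be chosen independently of \(\A\). Apart from the classical results stated in Section~\ref{sec:prelim}, the proofs are self-contained.

\section{Notation and preliminary facts}\label{sec:prelim}

All groups are finite. We use right actions, write \(x^g=g^{-1}xg\), and write modules additively. The \(p\)-part of an element \(g\) is denoted by \(g_p\). For an abelian \(p\)-group \(A\), the subgroup \(\Omega_1(A)\) consists of the elements of order dividing \(p\); its dimension over \(\F_p\) is the \emph{rank} of \(A\). A \emph{linear character} is a homomorphism to \(\mathbb C^\times\). The \emph{Fitting height} of a solvable group is the least length of a normal series with nilpotent factors.

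\begin{definition}
Given a set \(\omega\) of positive integers, a group is \emph{\(\omega\)-critical} if it has spectrum \(\omega\) and no section of smaller order does.
\end{definition}

If \(\omega(G)=\omega\), then a section of \(G\) of least order with spectrum \(\omega\) is \(\omega\)-critical.

\begin{lemma}\label{lem:height}
If \(X\) is solvable of Fitting height \(h\), then \(\exp X\) divides a product of \(h\) members of \(\omega(X)\).
\end{lemma}
\begin{proof}
The exponent of \(X\) divides the product of the exponents of the factors of a normal series. A nilpotent group has an element whose order is its exponent, and the order of an element of a section of \(X\) belongs to \(\omega(X)\).
\end{proof}

\subsection*{Classical results}

Besides Sylow's theorem, we use the following results. The first two can be found in \cite[Chapter~3]{Isaacs}.

\begin{classical}[Schur--Zassenhaus]
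A normal Hall subgroup has a complement.
\end{classical}

\begin{classical}[Coprime action]
Let a \(p'\)-group \(H\) act on a \(p\)-group \(Q\), and let \(K\) be an \(H\)-invariant normal subgroup of \(Q\). Then \(C_{Q/K}(H)=C_Q(H)K/K\).
\end{classical}

\begin{classical}[Krasner--Kaloujnine \cite{KK}]
Let \(E\trianglelefteq\Gamma\) and \(\Delta=\Gamma/E\), and let \((t_\delta)_{\delta\in\Delta}\) be coset representatives with \(t_1=1\). There is an embedding of \(\Gamma\) in the regular wreath product \(E\wr\Delta=E^\Delta\rtimes\Delta\) that sends each \(v\in E\) to the element \((t_\delta vt_\delta^{-1})_{\delta\in\Delta}\) of the base group.
\end{classical}

\begin{classical}[Feit--Thompson \cite{FT}]
Every group of odd order is solvable.
\end{classical}

The last result is needed only in Corollary~\ref{cor:critical}.

\section{Covers of abelian \texorpdfstring{\(p\)}{p}-groups}\label{sec:cover}

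\subsection{Powers in a truncated tensor algebra}

Let \(E\) be a finite-dimensional space over \(\F_p\), and let \(e\ge1\). Consider the nilpotent associative algebra
\[
 J=E\oplus E^{\otimes2}\oplus\cdots\oplus E^{\otimes p^e},
\]
in which multiplication is the tensor product and all tensors of degree greater than \(p^e\) are zero. Put
\[
 U=1+J,\qquad U_m=1+J^m\quad(m\ge1).
\]
Then \(U=U_1\) is a \(p\)-group, the \(U_m\) are normal in \(U\), and \(U_m=1\) for \(m>p^e\). For \(m\le p^e\), taking the term of degree \(m\) is an epimorphism from \(U_m\) onto the additive group \(E^{\otimes m}\), with kernel \(U_{m+1}\). In particular, \(U/U_2\cong E\).

\begin{lemma}\label{lem:powers}
The exponent of \(U_2\) divides \(p^e\). If \(u\in U\) has image \(v\ne0\) in \(E\), then \(|u|=p^{e+1}\). Moreover, for \(0\le b\le e\), the element \(u^{p^b}\) lies in \(U_{p^b}\setminus U_{p^b+1}\), and its term of degree \(p^b\) is \(v^{\otimes p^b}\).
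\end{lemma}
\begin{proof}
In characteristic \(p\), we have \((1+w)^{p^b}=1+w^{p^b}\) for every \(w\in J\). If \(w\in J^2\), then \(w^{p^e}=0\). If \(w\) has linear term \(v\ne0\) and \(b\le e\), then the lowest term of \(w^{p^b}\) is \(v^{\otimes p^b}\ne0\). Finally, \(w^{p^{e+1}}=0\) for all \(w\in J\).
\end{proof}

\begin{lemma}\label{lem:form}
Let \(B\) be a subspace of \(E\), and let \(m\ge\max(1,\dim E)\). There is a linear map \(\phi:E^{\otimes m}\to\F_p\) such that, for \(v\in E\),
\[
 \phi(v^{\otimes m})=0\quad\Longleftrightarrow\quad v\in B.
\]
\end{lemma}
\begin{proof}
Choose a linear map \(\theta:E\to\F_{p^m}\) with kernel \(B\), and a basis \(f_1,\ldots,f_m\) of \(\F_{p^m}\) over \(\F_p\). Taking determinants with respect to this basis, define
\[
 \phi(v_1\otimes\cdots\otimes v_m)
 =\det\bigl(\theta(v_1)f_1,\ldots,\theta(v_m)f_m\bigr).
\]
The right-hand side is multilinear in \(v_1,\ldots,v_m\). The value \(\phi(v^{\otimes m})\) is the determinant of multiplication by \(\theta(v)\), and vanishes exactly when \(\theta(v)=0\).
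\end{proof}

\subsection{The cover and its characters}

In the next proposition, the exponent of the kernel depends on the rank of \(A\), but not on \(\exp A\).

\begin{proposition}\label{prop:cover}
Let a \(p'\)-group \(H\) act on an abelian \(p\)-group \(A\). Let \(c,r\) be positive integers such that the rank of \(A\) is at most \(p^c\), and put \(e=c+r-1\). There exist a \(p\)-group \(Q\) with an action of \(H\), an \(H\)-equivariant epimorphism \(x\mapsto\bar x\) from \(Q\) onto \(A\), and \(H\)-invariant normal subgroups
\[
 Z_1\ge Z_2\ge\cdots\ge Z_r\ge Z_{r+1}=1
\]
of \(Q\) with the following properties.
\begin{enumerate}
\item The subgroup \(C_H(A)\) centralizes \(Q\).
\item For every \(x\in Q\), the order of \(x\) divides \(p^e|\bar x|\). If \(\bar x\ne0\), then \(|x|=p^e|\bar x|\).
\item For every subgroup \(B\le\Omega_1(A)\) and every \(t\in\{1,\ldots,r\}\), there is a linear character \(\lambda\) of \(Z_t\), trivial on \(Z_{t+1}\), such that for all \(x\in Q\) with \(\bar x\ne0\),
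\[
 \lambda\text{ is trivial on }\gen x\cap Z_t
 \quad\Longleftrightarrow\quad
 \Omega_1(\gen{\bar x})\le B.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to carry out the construction for \(H/C_H(A)\) and let \(H\) act through this quotient. This gives assertion~1.

Put \(\Gamma=A\rtimes H\), \(E=\Omega_1(A)\) and \(\Delta=\Gamma/E\). Regard \(\Gamma\) as a subgroup of \(E\wr\Delta\) by the Krasner--Kaloujnine theorem. A nonzero element \(v\in E\) then lies in the base group, all its coordinates are nonzero, and its coordinate at \(1\in\Delta\) is \(v\).

Let \(U\) be the group constructed above from \(E\) and \(e\). The epimorphism \(U\to E\) induces an epimorphism
\[
 U\wr\Delta\longrightarrow E\wr\Delta
\]
with kernel \(K=U_2^{\,\Delta}\). Let \(Q\) be the full preimage of \(A\), and let \(x\mapsto\bar x\) be the restriction of this epimorphism to \(Q\). The full preimage of \(H\) is an extension of the \(p\)-group \(K\) by \(H\). By the Schur--Zassenhaus theorem, it contains a subgroup mapping isomorphically onto \(H\). We identify this subgroup with \(H\). It normalizes \(Q\), and \(x\mapsto\bar x\) is \(H\)-equivariant. Put
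\[
 Z_t=\bigl(U_{p^{c+t-1}}\bigr)^{\Delta}\qquad(1\le t\le r+1).
\]
These subgroups are normal in \(U\wr\Delta\). They lie in \(K\) because \(c\ge1\), and \(Z_{r+1}=1\) because \(c+r>e\).

By Lemma~\ref{lem:powers}, the exponent of \(K\) divides \(p^e\). This gives the first part of assertion~2. Now suppose that \(\bar x\ne0\), and put
\[
 y=x^{|\bar x|/p},\qquad v=\bar y.
\]
Then \(v\) generates \(\Omega_1(\gen{\bar x})\). Hence \(y\) lies in the base group \(U^\Delta\), all its coordinates lie outside \(U_2\), and its coordinate at \(1\) has image \(v\) in \(E\). By Lemma~\ref{lem:powers}, \(|y|=p^{e+1}\). Therefore \(|x|=p^e|\bar x|\), proving assertion~2.

Fix \(B\) and \(t\), and put \(m=p^{c+t-1}\). Then \(\dim E\le m\le p^e\). Take \(\phi\) from Lemma~\ref{lem:form}, and let \(\zeta\) be a primitive complex \(p\)th root of unity. For \(z\in Z_t\), let \(z^{[m]}\in E^{\otimes m}\) be the term of degree \(m\) in the coordinate of \(z\) at \(1\). Define
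\[
 \lambda(z)=\zeta^{\,\phi(z^{[m]})}.
\]
This is a linear character of \(Z_t\). It is trivial on \(Z_{t+1}\), since \(pm>m\).

For \(x,y,v\) as above, we have \(\gen x\cap K=\gen{y^p}\). Applying Lemma~\ref{lem:powers} in each coordinate gives
\[
 \gen x\cap Z_t=\gen{y^m},\qquad
 \lambda(y^m)=\zeta^{\,\phi(v^{\otimes m})}.
\]
The last value is \(1\) exactly when \(v\in B\). This proves assertion~3.
\end{proof}

\section{Modules with prescribed fixed points}\label{sec:modules}

The characters in Proposition~\ref{prop:cover} are turned into modules by the usual induction from a normal subgroup.

\begin{lemma}\label{lem:module}
Let \(D\trianglelefteq X\), let \(\lambda\) be a linear character of \(D\), and let \(b\) be a positive integer coprime to \(|X|\). There is a \(\Z X\)-module \(V\), whose additive group is a direct sum of at least one and at most \(|X|\) copies of \(\Z/b\Z\), with the following properties.
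\begin{enumerate}
\item Every normal subgroup of \(X\) contained in \(\ker\lambda\) acts trivially on \(V\).
\item If \(g\in X\) and \(\lambda\) is trivial on \(\gen g\cap D\), then \(C_V(g)\) contains an element of order \(b\).
\item If \(g\in X\) and \(\lambda\) is nontrivial on \(\gen{g^x}\cap D\) for every \(x\in X\), then \(C_V(g)=0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(R\) be the subring of \(\mathbb C\) generated by the values of \(\lambda\). Its additive group is free of rank at most \(|D|\). Let \(D\) act on \(W=R/bR\) by multiplication by \(\lambda\), and put
\[
 V=W\otimes_{\Z D}\Z X=\bigoplus_x W\otimes x,
\]
where \(x\) runs over a set of coset representatives of \(D\) in \(X\). The additive group of \(V\) has the stated form. An element \(d\in D\) acts on \(W\otimes x\) as multiplication by \(\lambda(xdx^{-1})\), which proves assertion~1.

Let \(f=[\gen g:\gen g\cap D]\) and \(d=g^f\), so that \(\gen g\cap D=\gen d\). If \(\lambda(d)=1\), then
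\[
 1\otimes1+1\otimes g+\cdots+1\otimes g^{f-1}
\]
is fixed by \(g\). Its terms lie in distinct summands, so it has order \(b\). This proves assertion~2.

Under the hypothesis of assertion~3, each \(\xi=\lambda(xdx^{-1})\) is different from \(1\), since \(xdx^{-1}\) generates \(\gen{xgx^{-1}}\cap D\). If \(\xi\) has order \(u\), then \(1-\xi\) divides \(\prod_{i=1}^{u-1}(1-\xi^i)=u\) in \(R\). As \(u\) is coprime to \(b\), multiplication by \(1-\xi\) is invertible on \(W\). Hence \(C_V(g)\le C_V(d)=0\).
\end{proof}

\section{The tower of extensions}\label{sec:tower}

In this section and the next, we keep the notation and hypotheses of Theorem~\ref{thm:general}. Put \(\sigma_l=\pi_1\cup\cdots\cup\pi_l\), with \(\sigma_0=\varnothing\), and
\[
 e_p=c_p+k-j-1\quad(p\in\pi_j,\ j<k),\qquad
 e_p=0\quad(p\in\pi_k).
\]
Thus \(M=\prod_{p\in\sigma_k}p^{e_p}\). We construct groups \(1=G_0\le G_1\le\cdots\le G_k\) of the form
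\[
 G_l=P_l\rtimes G_{l-1},\qquad P_l=\prod_{q\in\pi_l}Q_q,
\]
where \(Q_q\) is a \(q\)-group and the product is direct. For each \(j\) and each \(p\in\pi_j\), the following conditions will hold.

\begin{enumerate}[label=(T\arabic*)]
\item There are a \(G_{j-1}\)-module
\[
 A_p=A_{p,1}\oplus\cdots\oplus A_{p,s},
\]
where the submodule \(A_{p,i}\) has exponent \((m_i)_p\), and a \(G_{j-1}\)-equivariant epimorphism \(x\mapsto\bar x\) from \(Q_p\) onto \(A_p\). The order of \(x\in Q_p\) divides \(p^{e_p}|\bar x|\), with equality if \(\bar x\ne0\).

\item The group \(Q_p\) contains normal subgroups
\[
 Z_{p,j+1}\ge Z_{p,j+2}\ge\cdots\ge Z_{p,k+1}=1
\]
of \(G_j\). For \(j<l\le k\) and \(1\le i\le s\), there is a linear character \(\lambda_{p,l,i}\) of \(Z_{p,l}\), trivial on \(Z_{p,l+1}\), such that for all \(x\in Q_p\) with \(\bar x\ne0\),
\[
 \lambda_{p,l,i}\text{ is trivial on }\gen x\cap Z_{p,l}
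 \quad\Longleftrightarrow\quad
 \Omega_1(\gen{\bar x})\le A_{p,i}.
\]

\item For \(j<l\le k\), the subgroup \(Z_{p,l+1}\) centralizes \(P_l\).
\end{enumerate}

\subsection{The modules of a new layer}

Suppose that \(G_{l-1}\) has been constructed, that (T1) and (T2) hold for all primes in \(\sigma_{l-1}\), and that (T3) holds for the layers \(P_1,\ldots,P_{l-1}\).

Let \(p\in\pi_j\) with \(j<l\). If \(j<l'<l\), then \(Z_{p,l}\le Z_{p,l'+1}\). Hence (T3) gives
\begin{equation}\label{eq:central}
 Z_{p,l}\text{ centralizes }P_{j+1},\ldots,P_{l-1}.
\end{equation}
Since \(Z_{p,l}\) and its subgroup \(Z_{p,l+1}\) are normal in \(G_j\), they are both normal in \(G_{l-1}\). Normal subgroups of coprime orders commute, so
\[
 D_l=\prod_{p\in\sigma_{l-1}}Z_{p,l}
\]
is a direct product and is normal in \(G_{l-1}\). For \(1\le i\le s\), let \(\lambda_{l,i}\) be the linear character of \(D_l\) whose restriction to \(Z_{p,l}\) is \(\lambda_{p,l,i}\). For \(l=1\), both \(D_l\) and \(\lambda_{l,i}\) are trivial.

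For \(q\in\pi_l\), let \(A_{q,i}\) be the module given by Lemma~\ref{lem:module} for
\[
 X=G_{l-1},\qquad D=D_l,\qquad \lambda=\lambda_{l,i},\qquad b=(m_i)_q.
\]
The lemma applies because \(q\) does not divide \(|G_{l-1}|\). Put \(A_q=A_{q,1}\oplus\cdots\oplus A_{q,s}\). Its rank is at most
\begin{equation}\label{eq:d}
 d_l=s\,|G_{l-1}|.
\end{equation}
In particular, \(d_1=s\).

\subsection{The covers of a new layer}

If \(l=k\), put \(Q_q=A_q\) and \(Z_{q,k+1}=1\).

If \(l<k\), then \(q^{c_q}\ge d_l\) by hypothesis. Apply Proposition~\ref{prop:cover} to \(H=G_{l-1}\) and \(A=A_q\), with \(c=c_q\) and \(r=k-l\). Then \(e=e_q\). Denote the resulting group by \(Q_q\), and its subgroup \(Z_t\) by \(Z_{q,l+t}\). Let \(\lambda_{q,l+t,i}\) be the character corresponding to \(t\) and \(B=\Omega_1(A_{q,i})\).

In either case, put \(P_l=\prod_{q\in\pi_l}Q_q\) and \(G_l=P_l\rtimes G_{l-1}\). Conditions (T1) and (T2) hold for the primes in \(\pi_l\) by construction.

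To check (T3) for \(P_l\), let \(p\in\sigma_{l-1}\). The subgroup \(Z_{p,l+1}\) is normal in \(G_{l-1}\) and lies in the kernel of every \(\lambda_{l,i}\). By assertion~1 of Lemma~\ref{lem:module}, it acts trivially on each \(A_q\), \(q\in\pi_l\). By assertion~1 of Proposition~\ref{prop:cover}, it then centralizes each \(Q_q\). This completes the induction.

\begin{remark}
The construction of \(G_{l-1}\) uses only \(s\), \(k\), the sets \(\pi_1,\ldots,\pi_{l-1}\), and the numbers \(c_p,(m_1)_p,\ldots,(m_s)_p\) for \(p\in\sigma_{l-1}\). Thus \(d_l\) depends only on the data listed in Theorem~\ref{thm:general}.
\end{remark}

\section{The element orders of the tower}\label{sec:orders}

\subsection{Components and fixed points}

Let \(\tau_j:G_k\to G_j\) be the retraction with kernel \(P_k\cdots P_{j+1}\). Take \(g\in G_k\) and \(p\in\pi_j\). Since \(Q_p\) is a normal Sylow \(p\)-subgroup of \(G_j\), we have \(\tau_j(g_p)\in Q_p\). Define the \emph{\(p\)-component} of \(g\) by
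\[
 a_p(g)=\overline{\tau_j(g_p)}\in A_p.
\]
The kernel of \(\tau_j\) is a \(p'\)-group, so \(|g_p|=|\tau_j(g_p)|\). By (T1),
\begin{equation}\label{eq:order}
 |g_p|\text{ divides }p^{e_p}|a_p(g)|,
 \quad\text{with equality if }a_p(g)\ne0.
\end{equation}
The group \(G_j\) acts on \(A_p\) by conjugation, and \(P_j\) acts trivially. In particular, \(G_j\) preserves every \(A_{p,i}\). For \(x\in G_k\), we have \(a_p(g^x)=a_p(g)^{\tau_j(x)}\).

\begin{lemma}\label{lem:intersection}
Let \(p\in\pi_j\), \(j<l\le k\), and \(h\in G_{l-1}\). Then
\[
 \gen{h_p}\cap Z_{p,l}=\gen{\tau_j(h_p)}\cap Z_{p,l}.
\]
\end{lemma}
\begin{proof}
Put \(L=P_{l-1}\cdots P_{j+1}\). Then \(h_p\in LQ_p\), and \(Q_p\) is a Sylow \(p\)-subgroup of \(LQ_p\). Hence \(h_p^{\,u}\in Q_p\) for some \(u\in L\). Applying \(\tau_j\) gives \(h_p^{\,u}=\tau_j(h_p)\). By \eqref{eq:central}, \(u\) centralizes \(Z_{p,l}\). Therefore
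\[
 \gen{h_p^{\,u}}\cap Z_{p,l}
 =\bigl(\gen{h_p}\cap Z_{p,l}\bigr)^u
 =\gen{h_p}\cap Z_{p,l}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixed}
Let \(q\in\pi_l\), \(1\le i\le s\), and \(h\in G_{l-1}\).
\begin{enumerate}
\item If \(C_{A_{q,i}}(h)\ne0\), then \(\Omega_1(\gen{a_p(h)})\le A_{p,i}\) for every \(p\in\sigma_{l-1}\).
\item Suppose that, for every \(p\in\sigma_{l-1}\), either \(h_p=1\) or \(0\ne a_p(h)\in A_{p,i}\). Then \(C_{A_{q,i}}(h)\) contains an element of order \((m_i)_q\).
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \(\Omega_1(\gen{a_p(h)})\not\le A_{p,i}\) for some \(p\in\sigma_{l-1}\). Since \(A_{p,i}\) is invariant, the same holds for every conjugate \(h^x\), \(x\in G_{l-1}\). By Lemma~\ref{lem:intersection} and (T2), the character \(\lambda_{p,l,i}\) is nontrivial on \(\gen{(h^x)_p}\cap Z_{p,l}\). Thus \(\lambda_{l,i}\) is nontrivial on \(\gen{h^x}\cap D_l\) for all \(x\). Assertion~3 of Lemma~\ref{lem:module} gives \(C_{A_{q,i}}(h)=0\). This proves the first assertion.

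For the second, note that
\[
 \gen h\cap D_l=\prod_{p\in\sigma_{l-1}}\bigl(\gen{h_p}\cap Z_{p,l}\bigr).
\]
The character \(\lambda_{l,i}\) is trivial on each factor. This is obvious if \(h_p=1\), and otherwise follows from Lemma~\ref{lem:intersection} and (T2). Now apply assertion~2 of Lemma~\ref{lem:module}.
\end{proof}

\subsection{Excluding all other orders}

\begin{proposition}\label{prop:upper}
The order of every element of \(G_k\) divides one of \(Mm_1,\ldots,Mm_s\).
\end{proposition}
\begin{proof}
Let \(g\in G_k\), and write \(a_p=a_p(g)\). By \eqref{eq:order}, it suffices to show that \(\prod_p|a_p|\) divides some \(m_i\). This is clear if all components are zero. Otherwise, let \(j\) be the least index such that \(a_p\ne0\) for some \(p\in\pi_j\).

If \(a_q=0\) for all \(q\notin\pi_j\), then \(\prod_p|a_p|\) divides \((N)_{\pi_j}\), because \(\exp A_p=(N)_p\). By hypothesis, \((N)_{\pi_j}\) divides some \(m_i\).

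It remains to consider the case in which a later component is nonzero. Take any \(l>j\), \(q\in\pi_l\) and \(i\) such that the projection of \(a_q\) to \(A_{q,i}\) is nonzero. The element \(\tau_l(g)\) commutes with \(\tau_l(g_q)\), so it fixes \(a_q\). Since \(P_l\) acts trivially on \(A_q\), the element \(h=\tau_{l-1}(g)\) also fixes \(a_q\). Hence \(C_{A_{q,i}}(h)\ne0\). For \(p\in\pi_j\) we have \(a_p(h)=a_p\), so Lemma~\ref{lem:fixed} gives
\begin{equation}\label{eq:label}
 \Omega_1(\gen{a_p})\le A_{p,i}\qquad\text{for all }p\in\pi_j.
\end{equation}

At least one of these \(a_p\) is nonzero, and distinct summands of \(A_p\) intersect trivially. Thus \eqref{eq:label} determines \(i\) uniquely, independently of \(l\) and \(q\). Consequently, for this single index \(i\),
\[
 a_q\in A_{q,i}\qquad\text{for all }q\in\pi_{j+1}\cup\cdots\cup\pi_k,
\]
and so \(|a_q|\) divides \((m_i)_q\) for these primes. For \(p\in\pi_j\), condition \eqref{eq:label} shows that the projection \(A_p\to A_{p,i}\) is injective on \(\gen{a_p}\). Hence \(|a_p|\) divides \((m_i)_p\) as well. All remaining components are zero, so \(\prod_p|a_p|\) divides \(m_i\).
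\end{proof}

\subsection{Realizing the required orders}

\begin{proposition}\label{prop:lower}
For each \(i\), the group \(G_k\) has an element of order \(m_i\prod_{p\mid m_i}p^{e_p}\).
\end{proposition}
\begin{proof}
By induction on \(l\), we find \(w\in G_l\) such that the following holds for every \(p\in\sigma_l\): if \(p\nmid m_i\), then \(w_p=1\); if \(p\mid m_i\), then \(a_p(w)\) is an element of order \((m_i)_p\) in \(A_{p,i}\).

For \(l=0\), take \(w=1\). Suppose that \(h\in G_{l-1}\) has the required property. Let \(q\in\pi_l\) divide \(m_i\). By assertion~2 of Lemma~\ref{lem:fixed}, \(h\) fixes an element of order \((m_i)_q\) in \(A_{q,i}\). By coprime action, this element is the image of some \(x_q\in C_{Q_q}(h)\). The elements \(h\) and \(x_q\) commute pairwise and have pairwise coprime orders. Therefore
\[
 w=h\prod_{q\in\pi_l,\ q\mid m_i}x_q
\]
satisfies \(w_p=h_p\) for \(p\in\sigma_{l-1}\), and \(w_q=x_q\) for each \(q\) in the product. It has the required property.

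For \(l=k\), formula \eqref{eq:order} gives the stated order.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let \(C_M\) be a cyclic group of order \(M\), and put \(G=G_k\times C_M\). The group \(G_k\) has a normal series with nilpotent factors \(P_k,\ldots,P_1\). Hence \(G\) is solvable of Fitting height at most \(k\).

By Proposition~\ref{prop:upper}, every element order of \(G\) divides some \(Mm_i\). Conversely, let \(w\) be the element in Proposition~\ref{prop:lower}. The least common multiple of \(|w|\) and \(M\) is \(Mm_i\), so \(Mm_i\in\omega(G)\). Thus \(\omega(G)\) is exactly the set of divisors of \(Mm_1,\ldots,Mm_s\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(I_1,\ldots,I_k\) be disjoint sets with union \(\{1,\ldots,n\}\) such that, for each \(j\), some vector of \(\A\) attains the maximum of \(\A\) in all coordinates from \(I_j\). For the first assertion, take \(k=n\) and \(I_j=\{j\}\). For the last, assign each coordinate to one of the \(k\) given vectors that attains the maximum there. In both cases, all coordinates of all vectors of \(\A\) are at least \(k-1\).

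We apply Theorem~\ref{thm:general} with \(s=|\A|\), \(\pi_j=\{p_u:u\in I_j\}\), and \(c_p=1\) for all \(p\). The numbers \(m_i\) are
\[
 \prod_{j=1}^k\ \prod_{u\in I_j}p_u^{\,a_u-(k-j)},
 \qquad (a_1,\ldots,a_n)\in\A.
\]
By the choice of the \(I_j\), each \((N)_{\pi_j}\) divides one of them. The number \(d_j\) is determined by \(\A\), the sets \(I_1,\ldots,I_k\), and the primes in \(\pi_1,\ldots,\pi_{j-1}\). We may therefore choose the primes one set at a time, taking for \(\pi_j\) any distinct odd primes that are at least \(d_j\) and have not yet been used.

Now \(M=\prod_j\prod_{u\in I_j}p_u^{k-j}\), so the numbers \(Mm_i\) are precisely the products \(p_1^{a_1}\cdots p_n^{a_n}\) with \((a_1,\ldots,a_n)\in\A\). Since \(\A\) is an antichain, none of them divides another. They therefore form \(\mu(G)\) for the group \(G\) of Theorem~\ref{thm:general}.
\end{proof}

\subsection{Prescribed primes}

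\begin{corollary}\label{cor:primes}
Let \(p_1,\ldots,p_n\) be arbitrary distinct primes, let \(\A\) be a nonempty finite antichain in \(\N^n\), and let \(\varepsilon>0\). There are positive integers \(t_j\), integers \(b_j\) with \(0\le b_j\le\varepsilon t_j\), and a solvable group \(G\) such that
\[
 \mu(G)=\Bigl\{\prod_{j=1}^n p_j^{\,t_ja_j+b_j}:(a_1,\ldots,a_n)\in\A\Bigr\}.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:general} with \(k=n\), \(\pi_j=\{p_j\}\), and the numbers \(\prod_jp_j^{t_ja_j}\). The bound \(d_j\) does not depend on \(t_j,\ldots,t_n\). Thus, for \(j=1,\ldots,n-1\) in turn, we can first choose \(c_{p_j}\), put \(b_j=c_{p_j}+n-j-1\), and then choose \(t_j\ge b_j/\varepsilon\). Finally, take \(b_n=0\) and \(t_n=1\).
\end{proof}

\subsection{Critical groups and the exponent}

Let \(\nu(m)\) denote the number of prime factors of \(m\), counted with multiplicity. Fix \(n\ge2\) and \(a\ge1\). Apply Theorem~\ref{thm:general} with \(k=n\), \(\pi_j=\{p_j\}\), \(m_j=p_j^a\) and \(c_p=1\), choosing the odd primes \(p_j\) successively large enough. We obtain a solvable group \(G\) of Fitting height at most \(n\) with
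\begin{equation}\label{eq:axes}
 \mu(G)=\{Mp_1^a,\ldots,Mp_n^a\},\qquad
 M=p_1^{n-1}p_2^{n-2}\cdots p_{n-1}.
\end{equation}
For \(n=3\), this is the example in the introduction. Put \(b=\nu(M)=n(n-1)/2\). Then
\begin{equation}\label{eq:nu}
 \max_{m\in\omega(G)}\nu(m)=a+b,\qquad \nu(\exp G)=na+b.
\end{equation}

\begin{corollary}\label{cor:critical}
For every \(n\ge2\), there is a set \(\omega\) involving \(n\) primes and having \(n\) maximal members with the following properties. Every group with spectrum \(\omega\) is solvable of Fitting height at least \(n\), and there is an \(\omega\)-critical group of Fitting height exactly \(n\).
\end{corollary}
\begin{proof}
Take \(a=nb\) in \eqref{eq:axes}, and put \(\omega=\omega(G)\). A group \(X\) with this spectrum has odd order and is therefore solvable. If its Fitting height is \(h\), then Lemma~\ref{lem:height} and \eqref{eq:nu} give
\[
 na+b\le h(a+b).
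\]
For \(h\le n-1\), this would imply \(a\le(n-2)b\), which is false. Hence \(h\ge n\). An \(\omega\)-critical section of \(G\) has Fitting height at most \(n\), and so exactly \(n\).
\end{proof}

In particular, the bound on the Fitting height in Theorem~\ref{thm:general} cannot be improved in general.

Keller \cite{Keller} proved that the number of distinct primes dividing the exponent of a solvable group is at most a constant times the largest number of distinct primes dividing an element order. The constant can be taken to be \(5\) \cite{BKT}. The analogous statement with multiplicities is false.

\begin{corollary}\label{cor:keller}
For infinitely many \(\ell\), there is a solvable group \(G\) such that \(\nu(|g|)\le\ell\) for all \(g\in G\), while \(\nu(\exp G)>\frac12\ell^{3/2}\).
\end{corollary}
\begin{proof}
Take \(a=b\) in \eqref{eq:axes} and put \(\ell=2b=n(n-1)\). By \eqref{eq:nu}, \(\nu(\exp G)=\frac12(n+1)\ell\), and \(n+1>\sqrt\ell\).
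\end{proof}

\subsection{The number of realizable antichains}

Let \(T_n(a)\) be the number of antichains in \(\{0,\ldots,a\}^n\). Let \(S_n(a)\) be the number of those that are the set of exponent vectors of \(\mu(G)\) for some solvable group \(G\) and some distinct primes \(p_1,\ldots,p_n\).

\begin{corollary}\label{cor:count}
For fixed \(n\ge2\), we have \(\log S_n(a)\sim\log T_n(a)\) as \(a\to\infty\).
\end{corollary}
\begin{proof}
Adding \(n-1\) to all coordinates and applying Theorem~\ref{thm:main} gives
\[
 T_n(a-n+1)-1\le S_n(a)\le T_n(a).
\]
Antichains correspond bijectively to down-closed subsets. A down-closed subset of \(\{0,\ldots,a\}^n\) is determined by its intersection with \(\{0,\ldots,a-n+1\}^n\) and its intersections with the \(n(n-1)\) hyperplanes \(x_j=t\), where \(a-n+1<t\le a\). Each of the latter is a down-closed subset of a box of dimension \(n-1\), so there are at most \((a+2)^{(a+1)^{n-2}}\) choices for it. Hence
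\[
 \log T_n(a)-\log T_n(a-n+1)=O(a^{n-2}\log a).
\]
On the other hand, some hyperplane \(x_1+\cdots+x_n=t\) contains at least \((a+1)^n/(na+1)\) points of the box, and every set of these points is an antichain. Thus \(\log T_n(a)\) is at least a positive constant times \(a^{n-1}\), and the assertion follows.
\end{proof}

\end{document}
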